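\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SH}{\mathbf{SH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Het}{\mathrm{H}}
\newcommand{\inve}{[\tfrac1e]}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

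\title{A short proof of the motivic Adams conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the motivic Adams conjecture, a theorem of Ananyevskiy, Elmanto, R\"ondigs and Yakerson. We transfer the coordinatewise $k$-th power map, and only afterwards apply a Dold theorem, which in this order reduces to a Mayer--Vietoris argument. The proof works over every quasi-compact quasi-separated scheme over a field, and the characteristic need not be inverted if it divides $k$.
\end{abstract}

\maketitle

\section{Introduction}

Adams conjectured in \cite{Adams} that, for a vector bundle $E$ over a finite complex, the stable spherical fibration of $\psi^kE-E$ is annihilated by a power of $k$. This was the last step missing from his description of the image of the $J$-homomorphism. The conjecture was settled by Quillen \cite{Quillen} and Sullivan \cite{Sullivan}. Shorter proofs based on transfer maps were then found by Becker and Gottlieb \cite{BG}, by Brown (see \cite[Section~5]{AERY}), and by Nishida \cite{Nishida}.

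Over a scheme $S$, the part of the spherical fibration is played by the Thom spectrum $\Th(\sE)$, an invertible object of the motivic stable homotopy category $\SH(S)$. Ananyevskiy, Elmanto, R\"ondigs and Yakerson formulated and proved the resulting motivic Adams conjecture in \cite{AERY}. We know of no other proof in the literature. The aim of this note is to give a simpler one.

\begin{thm*}[Theorem~\ref{thm:Adams} and Corollary~\ref{cor:Adams}]
Let $S$ be a quasi-compact quasi-separated scheme over a field of exponential characteristic $e$. For every vector bundle $\sE$ over $S$ and every $k\in\Z$ there is an $N\geq 0$ such that
\[
\Th(k^N\otimes \sE)\cong \Th(k^N\otimes\psi^k\sE)\quad\text{in }\SH(S)\inve .
\]
If $k$ is a power of $e$, or any multiple of $e$, this holds already in $\SH(S)$.
\end{thm*}

In \cite[Theorems~6.5 and~6.7, Corollary~6.9]{AERY} the scheme is regular or has a Jouanolou device, and in positive characteristic the integral statement is obtained when $\pm k$ is a power of $e$. As in \cite{AERY}, we do not remove the inversion of $e$ for general $k$.

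Let $\sE$ have rank $r$ and let $k\geq1$. We fix a prime $\ell\nmid ke$ and show in three steps that $L=\Th(\psi^k\sE)\wedge\Th(\sE)^{-1}$ has finite order prime to $\ell$.

\textbf{(1)} Let $H\le\GL_r$ be the group of monomial matrices whose permutation lies in a Sylow $\ell$-subgroup $P$ of $\Sigma_r$. For this group, the map $(x_1,\dots,x_r)\mapsto(x_1^k,\dots,x_r^k)$ is an equivariant map from the standard representation $V$ to $\psi^kV$; see Lemma~\ref{lem:rep}.

\textbf{(2)} The transfer along the $\GL_r/H$-bundle associated with $\sE$ turns this into a morphism $\one_S\to L$. The construction is natural in $\sE$. Hence, wherever $\sE$ is trivial, the morphism is multiplication by one fixed class $d$ in the Grothendieck--Witt ring of the base field. Up to a power of $e$, the rank of $d$ is $k^r[\Sigma_r:P]$, which is prime to $\ell$; see Lemma~\ref{lem:map}.

\textbf{(3)} If a morphism $\one_S\to L$ is Zariski locally $n$ times an isomorphism, then $L$ is annihilated by a power of $n$; see Theorem~\ref{thm:Dold}. We pass from $d$ to an integer $n$ prime to $\ell$ without computing any signature. For $\ell=2$ we use that rank and signature have the same parity. For odd $\ell$ we may adjoin $\sqrt{-1}$, at the cost of a factor $2$.

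The tools are those of \cite{AERY}: power maps, a Dold theorem resting on nilpotence, the transfer of Hoyois and Levine \cite{Hoyois,Levine}, and $\ell$-adic cohomology for the rank. The idea of transferring a fibrewise map is Brown's. The saving comes from the order in which the tools are used. The Dold theorem of \cite{AERY} starts from the degree at the generic point, and is proved using Morel's connectivity theorem, Popescu's theorem, purity and a Gersten resolution. Ours starts from the degree on an open cover, which naturality supplies for free. Moreover, \cite{AERY} transfers an isomorphism and must show that the result is again one, which requires real \'etale realization and the topology of the real points of the variety of maximal tori. Here only a rank is needed. The separate arguments for line bundles, for even $k$, and for Frobenius also disappear. No result of \cite{AERY} is used below.

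Two further ideas have classical sources. Induced power maps for groups of prime power order go back to Atiyah and Tall \cite{AT}, and monomial representations are combined with transfers in \cite{Nishida}. Gluing after passing to powers, in order to remove nilpotent obstructions, is familiar from tensor triangular geometry \cite{BF,Balmer}.

We use the following notation. All schemes are quasi-compact and quasi-separated.

\medskip
\begin{tabular}{l|l}
$F$, $e$ & a field and its exponential characteristic\\
$\one_S$ & the sphere spectrum in $\SH(S)$\\
$\one^0(S)$ & the commutative ring $\End_{\SH(S)}(\one_S)$\\
$\Th(\sE)$ & $\Sigma^\infty(\sE/(\sE-S))$, extended multiplicatively to virtual bundles\\
$n\otimes\sE$ & the $n$-fold sum of a (virtual) vector bundle $\sE$\\
$L^m$, $\alpha^m$ & smash powers of an object $L$ and of a morphism $\alpha$\\
$f_\sharp$ & the left adjoint of $f^*$, for a smooth morphism $f$\\
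$\GW(F)$ & the Grothendieck--Witt ring of $F$
\end{tabular}

\section{Preliminaries on the degree}

This section introduces the notion of degree that we use and proves two short lemmas. We rely on the basic formalism of $\SH(-)$, for which see \cite[Appendix~C]{Hoyois}. In particular $\one_S$ is compact, so the morphisms $\one_S\to L$ in $\SH(S)\inve$ form the group $\Hom_{\SH(S)}(\one_S,L)\inve$. We also quote the following standard results.

\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item For every field $K$ there is a ring isomorphism $\one^0(\Spec K)\cong\GW(K)$, compatible with field extensions \cite[Corollary~1.25]{Morel}, \cite[Theorem~10.12]{BH}.
\item An element of $\GW(K)$ is nilpotent if its rank and all its signatures vanish \cite[Chapter~V, \S\S7--8]{Baeza}, \cite[Chapter~2, \S7]{Scharlau}.
\item If $S$ is of finite type over a field, an object of $\SH(S)$ is zero if its pullback to every point of $S$ is zero \cite[Proposition~B.3]{BH}.
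\item For $g\colon S'\to S$ finite \'etale there is a symmetric monoidal functor $g_\otimes\colon\SH(S')\to\SH(S)$ with $g_\otimes\Th(\sE)\cong\Th(g_*\sE)$ for vector bundles $\sE$ over $S'$ \cite[Lemma~4.4 and Proposition~4.5]{BH}.
\end{enumerate}
\end{thm}

\begin{defn}
Let $S$ be an $F$-scheme and $d\in\GW(F)$. A morphism $\alpha\colon\one_S\to L$ in $\SH(S)$ is \emph{locally of degree $d$} if $S$ is covered by open subsets $U$ with isomorphisms $u\colon\one_U\to L|_U$ such that $\alpha|_U=d\cdot u$. The same definition applies in $\SH(S)\inve$, with $d\in\GW(F)\inve$.
\end{defn}

If $\alpha$ is locally of degree $d$, then $c\alpha$ is locally of degree $cd$. So the next lemma allows us to pass to integer degrees.

\begin{lem}\label{lem:divides}
Let $d\in\GW(F)$ have rank $m$.
\begin{enumerate}
\item If $F$ has no orderings, then $d$ divides a power of $m$.
\item If $F=\Q$ and $m$ is odd, then $d$ divides an odd integer.
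\end{enumerate}
\end{lem}

\begin{proof}
We use Theorem~\ref{thm:quoted}(2). In the first case $(m-d)^j=0$ for some $j$, so $d$ divides $m^j$. In the second case the signature $s$ of $d$ is congruent to $m$ modulo $2$. We have $((m-d)(s-d))^j=0$ for some $j$, so $d$ divides $(ms)^j$.
\end{proof}

\begin{lem}\label{lem:nil}
Let $S$ be of finite type over $F$. Every torsion element of $\one^0(S)$ or of $\one^0(S)\inve$ is nilpotent.
\end{lem}

\begin{proof}
After clearing denominators it suffices to treat a torsion element $x\in\one^0(S)$. Let $C$ be the homotopy colimit of $\one_S\xrightarrow{x}\one_S\xrightarrow{x}\cdots$. At a point with residue field $K$, the element $x$ restricts to a torsion element of $\GW(K)$, which is nilpotent by Theorem~\ref{thm:quoted}(2). Thus $C$ vanishes at every point, and $C=0$ by Theorem~\ref{thm:quoted}(3). By compactness, $\one^0(S)[x^{-1}]=\Hom(\one_S,C)=0$.
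\end{proof}

\section{A motivic mod $n$ Dold theorem}

The following variant of Adams' theorem \cite[Theorem~1.1]{Adams} takes the place of \cite[Theorem~4.7]{AERY}. In this section $\sC(-)$ denotes either $\SH(-)$ or $\SH(-)\inve$, and $R(U)=\End_{\sC(U)}(\one_U)$.

\begin{thm}\label{thm:Dold}
Let $S$ be of finite type over $F$, and let $\alpha\colon\one_S\to L$ be a morphism in $\sC(S)$ that is locally of degree $n$ for an integer $n\geq1$. Then $L^{n^N}\cong\one_S$ in $\sC(S)$ for some $N\geq0$.
\end{thm}

\begin{proof}
Call an open subset $U\subseteq S$ \emph{good} if there are a power $m$ of $n$ and an isomorphism $u\colon\one_U\to L^m|_U$ with
\[
\alpha^m|_U=n^m\cdot u .
\]
By taking smash powers, we may replace $m$ with any larger power of $n$. By assumption $S$ is a finite union of good open subsets, with $m=1$. So it suffices to show that if $U_1$ and $U_2$ are good, then so is $U=U_1\cup U_2$. Choose isomorphisms $u_1,u_2$ as above with a common $m$.

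\textbf{[Gluing]} Put $q=n^m$ and $R=R(U_1\cap U_2)$. Over $U_1\cap U_2$ we have $u_2=(1+x)u_1$ for some $x\in R$. Since $qu_1=qu_2$ there, $qx=0$, and $x$ is nilpotent by Lemma~\ref{lem:nil}. The binomial formula gives $(1+x)^q=1+x_1$ with $x_1\in x^2R$, and again $qx_1=0$. By induction $(1+x)^{q^b}\in1+x^{2^b}R$, so $(1+x)^{q^b}=1$ for large $b$.

Replacing $m$ with $mq^b$ and $u_i$ with $u_i^{q^b}$, we may therefore assume that $u_1$ and $u_2$ agree over $U_1\cap U_2$. By the Mayer--Vietoris sequence they are the restrictions of a morphism $w\colon\one_U\to L^m|_U$. It is an isomorphism because it is one locally.

\textbf{[Correcting]} Put $q=n^m$ for the new value of $m$, and write $\alpha^m|_U=(q+y)w$ with $y\in R(U)$. Then $y$ vanishes over $U_1$ and over $U_2$. Hence it factors through each of the cofibres $C_i$ of $\Sigma^\infty(U_i)_+\to\one_U$. The object $C_1\wedge C_2$ vanishes over both $U_1$ and $U_2$, so it is zero and $y^2=0$. Therefore
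\[
\alpha^{mq}|_U=(q+y)^q\,w^q=(q^q+q\cdot q^{q-1}y)\,w^q=n^{mq}\cdot(1+y)w^q .
\]
Since $mq$ is a power of $n$ and $1+y$ is a unit, $U$ is good.
\end{proof}

\section{The transfer}

We recall the motivic Becker--Gottlieb transfer and compute the one numerical invariant that we need.

\begin{defn}[{\cite[Section~1]{Levine}}]
Let $X_0$ be a smooth $F$-scheme of finite type. Let $f\colon X\to S$ be a Zariski locally trivial bundle with fibre $X_0$ over an $F$-scheme $S$. The spectrum $\Sigma^\infty (X_0)_+$ is strongly dualizable in $\SH(F)\inve$ by a theorem of Riou; see \cite[Theorem~3.2.1]{EK}. Strong dualizability is Zariski local, because restriction to an open subset commutes with internal Homs. So $M=f_\sharp\one_X$ is strongly dualizable in $\SH(S)\inve$. With $\Delta$ induced by the diagonal of $X$, the \emph{transfer} is
\[
\Tr_f\colon\one_S\xrightarrow{\mathrm{coev}}M\wedge M^\vee\cong M^\vee\wedge M\xrightarrow{\mathrm{id}\wedge\Delta}M^\vee\wedge M\wedge M\xrightarrow{\mathrm{ev}\wedge\mathrm{id}}M .
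\]
For a morphism $\phi\colon\one_X\to f^*L$ with adjoint $\hat\phi\colon M\to L$, we put
\[
\textstyle\int_f\phi=\hat\phi\circ\Tr_f\colon\one_S\to L\qquad\text{in }\SH(S)\inve .
\]
\end{defn}

This construction commutes with arbitrary base change in $S$, since pullback functors are symmetric monoidal and commute with $f_\sharp$. If $\mu\colon M\to\one_S$ is the projection, then $\mu\circ\Tr_f$ is the categorical Euler characteristic of $M$.

Let $\ell\nmid e$ be a prime and $\bar F$ an algebraic closure of $F$. Write $\Het^*(X_0)$ for the $\Q_\ell$-cohomology of $(X_0)_{\bar F}$, and $\chi(X_0)$ for its Euler characteristic. By \cite{Ayoub,CD}, $\Het^*$ extends to a contravariant symmetric monoidal cohomological functor from the compact objects of $\SH(\bar F)\inve$ to graded $\Q_\ell$-vector spaces. On $\GW(\bar F)\inve=\Z\inve$ this functor is the inclusion into $\Q_\ell$. Hence $\Het^*$ sends an element of $\GW(F)\inve$ to its rank. For example, for $k\geq 1$ the endomorphism $t\mapsto t^k$ of $\A^1/\Gm$ defines a class of rank $k$, because it acts on $\Het^1(\Gm)$ as multiplication by $k$.

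\begin{lem}\label{lem:rank}
Let $f\colon X_0\to\Spec F$ be smooth, of finite type and geometrically connected. For $x_0\in X_0(F)$ and $\phi\in\one^0(X_0)$ we have
\[
\textstyle\rk\int_f\phi=\rk(\phi|_{x_0})\cdot\chi(X_0).
\]
\end{lem}

\begin{proof}
The morphisms $\hat\phi$ and $\mu$ realize to elements of $\Het^0(X_0)=\Q_\ell$. Restricting to $x_0$ shows that these are $\rk(\phi|_{x_0})$ and $1$. Thus $\hat\phi\circ\Tr_f$ and $\rk(\phi|_{x_0})\cdot\mu\circ\Tr_f$ have the same realization. Symmetric monoidal functors preserve Euler characteristics, so $\mu\circ\Tr_f$ realizes to $\chi(X_0)$.
\end{proof}

For a subgroup $P\le\Sigma_r$, let $H_P=T\rtimes P\le\GL_r$, where $T$ is the diagonal torus over $F$. The next computation is standard; compare \cite[Lemma~3.1]{Ananyevskiy}.

\begin{lem}\label{lem:chi}
We have $\chi(\GL_r/H_P)=[\Sigma_r:P]$.
\end{lem}

\begin{proof}
The variety $\GL_r/T$ is an affine space bundle over the flag variety. So $\Het^*(\GL_r/T)$ is the quotient of $\Q_\ell[c_1,\dots,c_r]$ by the ideal generated by the elementary symmetric polynomials. Here the $c_i$ are the first Chern classes of the tautological line bundles, and $\Sigma_r$ permutes them. This algebra lies in even degrees, and it is the regular representation of $\Sigma_r$ \cite{Chevalley}. Since $\GL_r/T\to\GL_r/H_P$ is a Galois cover with group $P$, the cohomology $\Het^*(\GL_r/H_P)$ is the subspace of $P$-invariants, which has dimension $[\Sigma_r:P]$.
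\end{proof}

\section{Adams' conjecture}

We now construct the morphism to which Theorem~\ref{thm:Dold} will be applied.

\begin{defn}
Let $k\geq1$. The Newton polynomial $s_k$ expresses the $k$-th power sum in terms of the elementary symmetric polynomials. Write $s_k=s_k^+-s_k^-$, where $s_k^\pm$ have nonnegative coefficients. For a vector bundle or a representation $\sE$, put
\[
A(\sE)=s_k^+(\sE,\Lambda^2\sE,\dots,\Lambda^k\sE),\qquad B(\sE)=s_k^-(\sE,\Lambda^2\sE,\dots,\Lambda^k\sE).
\]
The \emph{Adams operations} are $\psi^k\sE=A(\sE)\ominus B(\sE)$ and $\psi^{-k}\sE=\psi^k(\sE^\vee)$. For $k\neq0$ we put $L_k(\sE)=\Th(\psi^k\sE)\wedge\Th(\sE)^{-1}$.
\end{defn}

Let $V=\A^r$ be the standard representation of $\GL_r$, and let $k\geq1$. Raising every entry of a monomial matrix to the $k$-th power defines an endomorphism $h\mapsto h^{[k]}$ of $H_P$. Let $V^{[k]}$ be the space $V$ with $h\in H_P$ acting as $h^{[k]}$.

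\begin{lem}\label{lem:rep}
If the order of $P$ is prime to $ke$, then $V^{[k]}\oplus B(V)\cong A(V)$ as representations of $H_P$ over $F$.
\end{lem}

\begin{proof}
The group $H_P$ is smooth, and its representations are semisimple because $|P|$ is invertible in $F$. The dimensions of Hom spaces do not change under field extension, so we may assume that $F$ is algebraically closed. By the Brauer--Nesbitt theorem \cite[\S20, no.~6]{Bourbaki}, it suffices to show that each $h\in H_P(F)$ has the same characteristic polynomial on both sides.

By the definition of $s_k$, the eigenvalues of $h$ on $A(V)$ are those on $B(V)$ together with the eigenvalues of the matrix $h^k$, counted with multiplicity. So we have to compare the matrices $h^k$ and $h^{[k]}$.

Decompose $h$ into blocks according to the cycles of its permutation. Consider a block of size $j$ whose nonzero entries have product $c$; its $j$-th power is the scalar $c$. Since $j$ divides $|P|$, it is prime to $k$. Hence the corresponding blocks of $h^k$ and of $h^{[k]}$ are both monomial matrices belonging to a $j$-cycle, and both have $j$-th power $c^k$. So both have characteristic polynomial $t^j-c^k$.
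\end{proof}

\begin{rem}
The coprimality with $k$ is needed. For $r=k=2$ in characteristic zero, the transposition has trace $2$ on $\psi^2V$ and trace $0$ on $V^{[2]}$. Thus the identity for the full normalizer $H_{\Sigma_r}$ stated in the proof of \cite[Lemma~6.4]{AERY} needs a correction when $k$ is not prime to $r!$. Sylow subgroups avoid this point.
\end{rem}

\begin{lem}\label{lem:map}
Let $\sE$ be a vector bundle of rank $r\geq1$ over an $F$-scheme $S$, let $k\geq1$, and let $\ell\nmid ke$ be a prime. There is a morphism $\one_S\to L_k(\sE)$ in $\SH(S)$ that is locally of degree $d$, for some $d\in\GW(F)$ whose rank is positive and prime to $\ell$.
\end{lem}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $\Sigma_r$ and $H=H_P$. Fix an isomorphism $\iota\colon V^{[k]}\oplus B(V)\to A(V)$ as in Lemma~\ref{lem:rep}. The morphism of $F$-schemes
\[
\pi\colon V\oplus B(V)\to A(V),\qquad \bigl((x_1,\dots,x_r),b\bigr)\mapsto\iota\bigl((x_1^k,\dots,x_r^k),b\bigr),
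\]
is $H$-equivariant, and it sends nonzero vectors to nonzero vectors.

\textbf{[Construction]} Let $Y\to S$ be the frame bundle of $\sE$. Then $f\colon X=Y/H\to S$ is a Zariski locally trivial bundle with fibre $X_0=\GL_r/H$. Twisting $\pi$ by the $H$-torsor $Y\to X$ gives a morphism of $X$-schemes
\[
f^*(\sE\oplus B(\sE))\to f^*A(\sE)
\]
that preserves the complements of the zero sections. It induces a morphism of Thom spectra, that is, a morphism $\phi_\sE\colon\one_X\to f^*L_k(\sE)$. We put
\[
\textstyle\alpha_\sE=\int_f\phi_\sE\colon\one_S\to L_k(\sE)\qquad\text{in }\SH(S)\inve .
\]
Each step commutes with base change and with isomorphisms of vector bundles.

\textbf{[Degree]} First take $S=\Spec F$ and $\sE=V$, so that $X=X_0$. Viewed as a linear isomorphism $V\oplus B(V)\cong A(V)$, the map $\iota$ gives an isomorphism $u_0\colon\one_F\to L_k(V)$. Write $\phi_V=\phi_0\cdot f^*u_0$ with $\phi_0\in\one^0(X_0)$. Then $\alpha_V=d_0\cdot u_0$, where $d_0=\int_f\phi_0\in\GW(F)\inve$. At the identity coset, $\phi_0$ is the product of $r$ copies of the class of $t\mapsto t^k$, so it has rank $k^r$. The variety $X_0$ is geometrically connected, so Lemmas~\ref{lem:rank} and~\ref{lem:chi} give
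\[
\rk d_0=k^r\,[\Sigma_r:P].
\]
This is prime to $\ell$.

For general $\sE$, choose a finite open cover $(U_i)$ of $S$ over which $\sE$ is trivial. A trivialization identifies $\alpha_\sE|_{U_i}$ with the pullback of $\alpha_V$. Hence $\alpha_\sE|_{U_i}=d_0\cdot u_i$, where the isomorphism $u_i$ in $\SH(U_i)$ is the pullback of $u_0$. After multiplying $\alpha_\sE$ and $d_0$ by a large power of $e$, we may lift both to $\SH$ in such a way that these finitely many equations still hold. The rank remains positive and prime to $\ell$.
\end{proof}

\begin{thm}\label{thm:Adams}
Let $\sE$ be a vector bundle over an $F$-scheme $S$, and let $k\neq0$ be an integer.
\begin{enumerate}
\item The order of $L_k(\sE)$ in $\Pic(\SH(S))$ divides a power of $ke$.
\item The order of $L_k(\sE)$ in $\Pic(\SH(S)\inve)$ is prime to $e$, and so divides a power of $k$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $F$ is a prime field. By Noetherian approximation \cite[Theorem~C.9]{TT}, \cite[\S8.5]{EGA}, the bundle $\sE$ is pulled back from a scheme of finite type over $F$. So we may assume that $S$ is of finite type, and also that $\sE$ has constant rank $r\geq1$.

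We may further assume that $k\geq1$, because $\Th(\sE)\cong\Th(\sE^\vee)$. To see this well-known isomorphism \cite[Proposition~2.2]{Rondigs}, let $Q\subset\sE\times_S\sE^\vee$ be the scheme of pairs $(v,\lambda)$ with $\lambda(v)=1$. It is an affine space bundle over both $\sE-S$ and $\sE^\vee-S$, so both Thom spectra are the cofibre of $\Sigma^\infty Q_+\to\one_S$.

Put $L=L_k(\sE)$. For (1) it suffices to show that, for every prime $\ell\nmid ke$, some positive integer prime to $\ell$ annihilates $L$. Take $\alpha\colon\one_S\to L$ and $d$ from Lemma~\ref{lem:map}, and let $m=\rk d$.

\textbf{[Positive characteristic]} By Lemma~\ref{lem:divides}(1), a $\GW(F)$-multiple $\beta$ of $\alpha$ is locally of degree $n=m^j$ for some $j$. By Theorem~\ref{thm:Dold}, a power of $n$ annihilates $L$. Now write $n=e^an'$ with $n'$ prime to $e$. In $\SH(S)\inve$ the morphism $e^{-a}\beta$ is locally of degree $n'$, so a power of $n'$ annihilates $L$ there. This also gives (2), which in characteristic zero is the same statement as (1).

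\textbf{[$F=\Q$ and $\ell=2$]} By Lemma~\ref{lem:divides}(2), a multiple of $\alpha$ is locally of degree $n$ for an odd integer $n\geq 1$. By Theorem~\ref{thm:Dold}, a power of $n$ annihilates $L$.

\textbf{[$F=\Q$ and $\ell$ odd]} Let $g\colon S'\to S$ be the base change to $\Q(\sqrt{-1})$, a field without orderings. By Lemma~\ref{lem:divides}(1) and Theorem~\ref{thm:Dold}, we have $g^*L^{n}\cong\one_{S'}$ for some power $n$ of $m$. Every vector bundle $\mathcal W$ over $S$ satisfies $g_*g^*\mathcal W\cong\mathcal W\oplus\mathcal W$, so $g_\otimes g^*L\cong L^2$ by Theorem~\ref{thm:quoted}(4). Applying $g_\otimes$ gives $L^{2n}\cong\one_S$, and $2n$ is prime to $\ell$.
\end{proof}

\begin{cor}\label{cor:Adams}
Let $\sE$ be a vector bundle over an $F$-scheme $S$, and let $k\in\Z$. Then
\[
\Th(k^N\otimes\sE)\cong\Th(k^N\otimes\psi^k\sE)
\]
in $\SH(S)\inve$ for some $N\geq0$. If $k$ is a power of $e$ or a multiple of $e$, this holds in $\SH(S)$ for some $N\geq 0$. If $\pm k$ is a power of $e$, then moreover $\Th(\sE)\cong\Th(\psi^k\sE)$ in $\SH(S)\inve$.
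\end{cor}

\begin{proof}
The cases $k=0$ and $k=1$ are trivial. Otherwise the displayed isomorphism says that $k^N$ annihilates $L_k(\sE)$. So the first claim is Theorem~\ref{thm:Adams}(2). The second follows from Theorem~\ref{thm:Adams}(1), since $ke$ divides $k^2$ when $e$ divides $k$. For the last claim, the order in Theorem~\ref{thm:Adams}(2) divides a power of $e$ and is prime to $e$, so it equals $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J.~F. Adams, \emph{On the groups $J(X)$. I}, Topology \textbf{2} (1963), 181--195.

\bibitem{Ananyevskiy} A.~Ananyevskiy, \emph{On the $\A^1$-Euler characteristic of the variety of maximal tori in a reductive group}, arXiv:2011.14613.

\bibitem{AERY} A.~Ananyevskiy, E.~Elmanto, O.~R\"ondigs and M.~Yakerson, \emph{The motivic Adams conjecture}, arXiv:2310.00974. References are to the version dated November 19, 2024.

\bibitem{AT} M.~F. Atiyah and D.~O. Tall, \emph{Group representations, $\lambda$-rings and the $J$-homomorphism}, Topology \textbf{8} (1969), 253--297.

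\bibitem{Ayoub} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), 1--145.

\bibitem{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem{Baeza} R.~Baeza, \emph{Quadratic forms over semilocal rings}, Lecture Notes in Math. 655, Springer, 1978.

\bibitem{Balmer} P.~Balmer, \emph{Picard groups in triangular geometry and applications to modular representation theory}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3677--3690.

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Gluing techniques in triangular geometry}, Q. J. Math. \textbf{58} (2007), 415--441.

\bibitem{BG} J.~C. Becker and D.~H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology \textbf{14} (1975), 1--12.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Alg\`ebre, Chapitre 8}, second edition, Springer, 2012.

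\bibitem{Chevalley} C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. \textbf{77} (1955), 778--782.

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise, \emph{\'Etale motives}, Compos. Math. \textbf{152} (2016), 556--666.

\bibitem{EK} E.~Elmanto and A.~A. Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. \textbf{120} (2020), 28--38.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.

\bibitem{Levine} M.~Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, Nagoya Math. J. \textbf{236} (2019), 251--310.

\bibitem{Morel} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

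\bibitem{Nishida} G.~Nishida, \emph{The transfer homomorphism in equivariant generalized cohomology theories}, J. Math. Kyoto Univ. \textbf{18} (1978), 435--451.

\bibitem{Quillen} D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem{Rondigs} O.~R\"ondigs, \emph{Theta characteristics and stable homotopy types of curves}, Q. J. Math. \textbf{61} (2010), 351--362.

\bibitem{Scharlau} W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem{Sullivan} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem{TT} R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
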